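\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The two-parameter quadratic sieve]{A short proof of optimality for the
two-parameter quadratic sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carneiro, Chirre, Helfgott and Mej\'ia-Cordero found the second-order term of the
quadratic sieve with Barban--Vehov weights, and showed that these weights are
optimal to that order. We give a short real-variable proof of their asymptotic
formulas, with the same hypotheses and error terms. The quadratic form is
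written exactly as an average of harmonic sums against one fixed, rapidly
decaying kernel. The second-order constant is a first absolute moment of this
kernel.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le D_1<D_2$, and let $\rho:\Z_{>0}\to\R$ be a bounded function equal to $1$
up to $D_1$ and to $0$ from $D_2$ on. The \emph{quadratic sieve} with weight
$\rho$ rests on the formula
\[
\sum_{n\le N}\Big(\sum_{d\mid n}\mu(d)\rho(d)\Big)^2=N M_\rho+O\big(D_2^2\sup\rho^2\big),
\qquad
M_\rho=\sum_{d_1,d_2}\frac{\mu(d_1)\mu(d_2)}{[d_1,d_2]}\rho(d_1)\rho(d_2),
\]
and one wants $M_\rho$ to be small. Throughout, we put $L=\log(D_2/D_1)$.

\subsection{The weights of Selberg and of Barban--Vehov}

When $D_1=1$, Selberg \cite{Se} found the exact minimum of $M_\rho$, which is
asymptotic to $1/L$. His minimizer depends on the prime factors of $d$. In many
applications one needs a weight that depends only on the size of $d$, namely
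\begin{equation}\label{eq:rho}
\rho(d)=h\Big(\frac{\log(D_2/d)}{L}\Big)
\end{equation}
for some profile $h$. We then denote $M_\rho$ by $M(D_1,D_2;h)$. Barban and Vehov
\cite{BV} took
\[
h_0(x)=\min\{1,\max\{0,x\}\}
\]
and proved that $M(D_1,D_2;h_0)\ll 1/L$. Graham \cite{Gr} sharpened this to
$1/L+O(1/L^2)$. Carneiro, Chirre, Helfgott and Mej\'ia-Cordero \cite{CCHM}
determined the next term and compared $h_0$ with other profiles. Our purpose is to
reach their results by a shorter route.

\subsection{Results}

The three statements below are those of \cite{CCHM}, and carry the same numbers as
they do there. Let
\begin{equation}\label{eq:kappa}
\kappa=\frac1{2\pi}\int_{-\infty}^{\infty}
\Big(t^2-\frac{H(t)}{|\zeta(1+it)|^2}\Big)\frac{\mathrm{d}t}{t^4},
\qquad
H(t)=\prod_p\Big(1-\frac{2-2\cos(t\log p)}{p^2-2p\cos(t\log p)+1}\Big).
\end{equation}

\begin{theorem}\label{thm:second}
There is an absolute constant $C>0$ such that the following hold.
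\begin{itemize}
\item[(i)] For all $D_2>1$,
\[
M(1,D_2;h_0)=\frac1{\log D_2}-\frac{\kappa}{\log^2D_2}
+O\bigg(\frac{e^{-C\sqrt{\log D_2}}}{\log^2D_2}\bigg).
\]
\item[(ii)] For all $1\le D_1<D_2$,
\[
M(D_1,D_2;h_0)=\frac1L-\frac{2\kappa}{L^2}
+O\bigg(\frac{e^{-C\sqrt L}+e^{-C\sqrt{\log D_1}}}{L^2}\bigg).
\]
\end{itemize}
\end{theorem}

The integral \eqref{eq:kappa} is evaluated by computer in \cite[\S4.3]{CCHM}, with
the result $\kappa=0.607314\ldots$. We have not redone that quadrature. The digits
are only quoted here, and no proof below uses them.

Let $V(f)$ be the infimum of the total variation of the functions that agree with
$f$ almost everywhere. Call $h:\R\to\R$ \emph{admissible} if it is absolutely
continuous, vanishes on $(-\infty,0]$, is constant on $[1,\infty)$, and has
$V(h')<\infty$. The value $h(1)$ is arbitrary.

\begin{theorem}\label{thm:general}
Let $1\le D_1<D_2$, let $h_1,h_2$ be admissible, and let $\rho_1,\rho_2$ be the
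corresponding weights \eqref{eq:rho}. Then
\begin{equation}\label{eq:general}
\sum_{d_1,d_2}\frac{\mu(d_1)\mu(d_2)}{[d_1,d_2]}\rho_1(d_1)\rho_2(d_2)
=\frac1L\int_{-\infty}^\infty h_1'(x)h_2'(x)\dd x
+O\Big(\frac{V(h_1')V(h_2')}{L^2}\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:opt}
Let $1\le D_1<D_2$.
\begin{itemize}
\item[(i)] If $h$ is admissible and $h(1)=1$, then
\[
M(D_1,D_2;h)=\frac{|h'|_2^2}{L}+O\Big(\frac{V(h')^2}{L^2}\Big).
\]
\item[(ii)] If $h_1$ is admissible with $h_1(1)=0$, and $\lambda\ge1$ is any number,
possibly depending on $L$, then
\[
M(D_1,D_2;h_0+h_1/\lambda)=M(D_1,D_2;h_0)+\frac{|h_1'|_2^2}{\lambda^2L}
+O\Big(\frac{V(h_1')+V(h_1')^2}{\lambda L^2}\Big).
\]
\end{itemize}
\end{corollary}

In (i), Cauchy--Schwarz gives $|h'|_2\ge1$, with equality only for $h=h_0$. By (ii),
adding a small multiple of a fixed $h_1$ to $h_0$ gains at most $O_{h_1}(L^{-3})$.
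This is the sense in which $h_0$ is optimal to second order.

\subsection{Relation to earlier work}

The proof in \cite{CCHM} turns the sum into a double Mellin integral. Both contours
are moved into the zero-free region, the remaining double integral is bounded using
estimates for $\zeta$ and $1/\zeta$, and the main term is identified by Plancherel's
theorem. Part (ii) of Theorem~\ref{thm:second} then takes one more contour shift, and
part (i) a separate residue computation in two variables.

None of these steps is needed here. Our only non-elementary input is the prime
number theorem in the textbook form \cite[\S6.2]{MV}
\begin{equation}\label{eq:pnt}
m(x):=\sum_{n\le e^x}\frac{\mu(n)}n\ll e^{-c_0\sqrt x}\qquad(x\ge0),
\end{equation}
where $c_0>0$ is absolute. It stands in for the classical zero-free region used in
\cite{CCHM}, and we apply it once. Both theorems then follow from a single exact
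formula, \eqref{eq:exact}. For $h_0$, that formula expresses $L^2M(D_1,D_2;h_0)$ as
an average of segments of the harmonic series.

The factorization \eqref{eq:factor} that we start from is standard, and is also the
starting point of \cite{CCHM}; compare \cite[Lemma~4.1]{Po}. Reading such a
factorization as an identity between coefficients is the classical convolution
method; see \cite{To} for functions of several variables.

Real-variable treatments of this sieve are not new either. The closest are those of
Helfgott \cite[Chapters~6--7]{He} and Zuniga Alterman \cite{ZA}, which aim at
explicit bounds. They work with M\"obius sums under a varying coprimality condition,
and then average over the modulus. In particular, \cite[Theorem~1]{ZA} gives
Theorem~\ref{thm:second}(i) with another expression for the constant and with an
explicit error term of size $\log^{-3}D_2$. A second-order term in the one-parameter
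case is also stated in the preprint \cite[Theorem~10.1]{Ra}. For a sharp cutoff, the
function $H(t)/|\zeta(1+it)|^2$ already occurs in the work of Dress, Iwaniec and
Tenenbaum \cite{DIT}; see \cite{RZ} for recent explicit bounds in that case.

Our contribution is to keep the factor $\zeta(1+s+w)$ of \eqref{eq:factor} as a
harmonic sum, and to put all the other factors into one kernel that depends on
neither the parameters nor the profiles. No uniformity in a modulus is then required,
and the constants can be read off as moments of the kernel.

\subsection{Notation}

We write $[d_1,d_2]$ for the least common multiple, $|f|_2$ for the norm in
$L^2(\R)$, and $\gamma$ for Euler's constant. Implied constants are absolute unless
we say otherwise. Note that $m(x)=0$ for $x<0$.

\section{Proof of Theorem \ref{thm:general}}

Let $M$ be the left side of \eqref{eq:general}. We take for $h_i'$ its
right-continuous representative, whose total variation is $V(h_i')$, and set
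\[
f_i(u)=\frac1L\,h_i'\Big(\frac{\log D_2-u}{L}\Big),
\qquad\text{so that}\qquad
\rho_i(d)=\int_{\log d}^\infty f_i(u)\dd u .
\]
The function $f_i$ vanishes outside $(\log D_1,\log D_2]$ and has total variation
$V_i=V(h_i')/L$. In particular $\sup|f_i|\le V_i$.

\subsection{A convolution and the integral formulation}

The polynomial identity
\[
\Big(1-\frac{X+Y-XY}p\Big)\Big(1-\frac{XY}p\Big)
=\Big(1-\frac Xp\Big)\Big(1-\frac Yp\Big)\Big(1-\frac{X(1-X)}{p-X}\cdot\frac{Y(1-Y)}{p-Y}\Big),
\]
with $X=p^{-s}$ and $Y=p^{-w}$, shows that for $\Re s,\Re w>0$
\begin{equation}\label{eq:factor}
\sum_{d_1,d_2}\frac{\mu(d_1)\mu(d_2)}{[d_1,d_2]\,d_1^{s}d_2^{w}}
=\frac{\zeta(1+s+w)\,G(s,w)}{\zeta(1+s)\,\zeta(1+w)},
\end{equation}
where
\[
G(s,w)=\prod_p\Big(1-\frac{(1-p^{-s})(1-p^{-w})}{(p^{1+s}-1)(p^{1+w}-1)}\Big)
=:\sum_{a,b\ge1}\frac{g(a,b)}{a^sb^w}.
\]
Visibly $G(s,0)=G(0,w)=1$ and $G(it,-it)=H(t)$. Expand the factor of $G$ at $p$ in
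powers of $X$ and $Y$, replace the coefficients by their absolute values, and put
$X=Y=p^{1/5}$. The result is at most
$1+\big(p^{1/5}(1+p^{1/5})/(p-p^{1/5})\big)^2=1+O(p^{-6/5})$. Hence
\begin{equation}\label{eq:g}
\sum_{a,b}|g(a,b)|\,(ab)^{1/5}<\infty .
\end{equation}

Comparing coefficients in \eqref{eq:factor} gives
\[
M=\sum_n\frac1n\sum_{a,b}g(a,b)
\Big(\sum_k\frac{\mu(k)}k\rho_1(nak)\Big)\Big(\sum_l\frac{\mu(l)}l\rho_2(nbl)\Big),
\]
in which all sums are finite. Since
$\rho_1(nak)=\int_{\log ak}^\infty f_1(x+\log n)\dd x$, the sum over $k$ equals
$\int_0^\infty m(x-\log a)f_1(x+\log n)\dd x$, and likewise for the sum over $l$.
We therefore define
\[
A(x,y)=\sum_{a,b}g(a,b)\,m(x-\log a)\,m(y-\log b),
\qquad
\av F=\int_0^\infty\!\!\int_0^\infty A(x,y)F(x,y)\dd x\dd y,
\]
and obtain the exact formula
\begin{equation}\label{eq:exact}
M=\av K,\qquad\text{where}\quad
K(x,y)=\sum_{n\ge1}\frac{f_1(x+\log n)\,f_2(y+\log n)}{n}.
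\end{equation}

\subsection{The kernel}

\begin{lemma}\label{lem:kernel}
There is $c>0$ such that $A(x,y)\ll e^{-c\sqrt{x+y}}$ for $x,y\ge0$. Moreover
\begin{equation}\label{eq:moments}
\av1=1,\qquad\av x=\av y=\gamma,\qquad
\av{\cos t(x-y)}=\frac{H(t)}{t^2|\zeta(1+it)|^2}\quad(t\in\R\setminus\{0\}).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=x+y$. As $m$ is bounded, \eqref{eq:g} shows that the terms of $A(x,y)$ with
$\log ab\ge r/3$ contribute $O(e^{-r/15})$. In every other term, one of $x-\log a$
and $y-\log b$ exceeds $r/3$. By \eqref{eq:pnt} and \eqref{eq:g}, those terms
contribute $O(e^{-c_0\sqrt{r/3}})$. This proves the bound.

For $\Re s>0$, termwise integration gives
\[
Z(s):=\int_0^\infty m(x)e^{-sx}\dd x=\frac1{s\,\zeta(1+s)}.
\]
Since $m$ is integrable, this persists for $\Re s=0$ by continuity, with $Z(0)=1$.
Integrating the definition of $A$ term by term, we get
\[
\av{e^{-sx-wy}}=G(s,w)Z(s)Z(w)\qquad(\Re s,\Re w\ge0).
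\]
In particular $\av{e^{-sx}}=\av{e^{-sy}}=Z(s)=1-\gamma s+O(s^2)$ as $s\to0^+$. The
decay of $A$ allows us to differentiate at $s=0^+$, which gives the first two claims
of \eqref{eq:moments}. For the last, take $s=it$, $w=-it$ and pass to real parts.
\end{proof}

Integrating the bound on $A$ yields
\begin{equation}\label{eq:tail}
\iint_{\substack{x,y>0\\x+y>T}}|A(x,y)|\,(1+x+y)\dd x\dd y\ll e^{-\frac c2\sqrt T}
\qquad(T\ge0).
\end{equation}

\subsection{Main term and error term}

\begin{lemma}\label{lem:K}
For all $x,y\ge0$,
\[
K(x,y)=\int_{-\infty}^\infty f_1(u)f_2(u)\dd u+O\big((1+x+y)V_1V_2\big).
\]
\end{lemma}

\begin{proof}
The function $\psi(u)=f_1(x+u)f_2(y+u)$ is bounded by $V_1V_2$ and has total
variation at most $2V_1V_2$. The interval $I_n=[\log n,\log(n+1)]$ has length at most
$1$, and this length differs from $1/n$ by at most $1/n^2$. Hence
\[
\Big|\frac{\psi(\log n)}n-\int_{I_n}\psi(u)\dd u\Big|
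\le\frac{V_1V_2}{n^2}+\operatorname{Var}_{I_n}\psi .
\]
Summing over $n$ gives $K(x,y)=\int_0^\infty\psi+O(V_1V_2)$. Since $\psi(u)=0$ for
$u\le-x$, extending the integral to $\R$ costs at most $xV_1V_2$. Finally,
\[
\Big|\int_\R\psi-\int_\R f_1f_2\Big|
\le V_1\int_\R|f_2(u+y-x)-f_2(u)|\dd u\le|x-y|\,V_1V_2,
\]
because translating a function by $\delta$ moves it in $L^1$ by at most $|\delta|$
times its total variation.
\end{proof}

Insert Lemma~\ref{lem:K} into \eqref{eq:exact}, and use $\av1=1$ and \eqref{eq:tail}
with $T=0$. We find that $M=\int f_1f_2+O(V_1V_2)$. As
$\int f_1f_2=L^{-1}\int h_1'h_2'$ and $V_i=V(h_i')/L$, Theorem~\ref{thm:general} is
proved.\qed

\section{Proof of Corollary \ref{cor:opt}}

Part (i) is the case $h_1=h_2=h$ of Theorem~\ref{thm:general}. For (ii), denote the
left side of \eqref{eq:general} by $B(h_1,h_2)$. This form is symmetric and bilinear,
so
\[
M(D_1,D_2;h_0+h_1/\lambda)=M(D_1,D_2;h_0)+\frac2\lambda B(h_0,h_1)+\frac1{\lambda^2}B(h_1,h_1).
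\]
We have $V(h_0')=2$ and $\int h_0'h_1'=h_1(1)-h_1(0)=0$. Theorem~\ref{thm:general}
thus gives $B(h_0,h_1)\ll V(h_1')/L^2$ and
$B(h_1,h_1)=|h_1'|_2^2/L+O(V(h_1')^2/L^2)$. The claim follows, since
$\lambda\ge1$.\qed

\section{The second-order term}

We now prove Theorem~\ref{thm:second}. Take $h_1=h_2=h_0$, so that
$M=M(D_1,D_2;h_0)$ and $Lf_i$ is the indicator function of $(\log D_1,\log D_2]$.
Then $L^2K(x,y)$ is a segment of the harmonic series:
\begin{equation}\label{eq:segment}
L^2K(x,y)=\sum_{\alpha<\log n\le\beta}\frac1n,
\qquad\alpha=\log D_1-\min(x,y),\quad\beta=\log D_2-\max(x,y).
\end{equation}
When $x+y$ is small we evaluate it by
\begin{equation}\label{eq:harmonic}
\sum_{n\le e^u}\frac1n=u+\gamma+O(e^{-u})\qquad(u\ge0).
\end{equation}
Elsewhere we use Lemma~\ref{lem:K}, which here reads
\begin{equation}\label{eq:crude}
L^2K(x,y)=L+O(1+x+y).
\end{equation}
We first obtain both parts of the theorem with the constant
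\[
\kappa^*=\tfrac12\av{|x-y|},
\]
and then check that $\kappa^*=\kappa$.

\subsection{The two-parameter case}

Let $T=\frac12\min(L,\log D_1)$. If $x+y\le T$, then $\alpha\ge T$ and
$\beta-\alpha=L-|x-y|\ge0$. So \eqref{eq:segment} and \eqref{eq:harmonic} give
\[
L^2K(x,y)=L-|x-y|+O(e^{-T}).
\]
If $x+y>T$, the same formula holds with error $O(1+x+y)$, by \eqref{eq:crude}.
Therefore, by \eqref{eq:exact}, \eqref{eq:moments} and \eqref{eq:tail},
\[
L^2M=\av{L-|x-y|}+O\big(e^{-\frac c2\sqrt T}\big)
=L-2\kappa^*+O\big(e^{-\frac c2\sqrt T}\big).
\]
This is part (ii), with $C=c/3$.

\subsection{The one-parameter case}

Let $D_1=1$ and $T=L/2$. For $x,y>0$ we now have $\alpha<0$, so the segment
\eqref{eq:segment} starts at $n=1$. If $x+y\le T$, then $\beta\ge T$, and
\eqref{eq:harmonic} gives
\[
L^2K(x,y)=L+\gamma-\max(x,y)+O(e^{-T}).
\]
If $x+y>T$, this again holds with error $O(1+x+y)$. Since
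$\max(x,y)=\frac12(x+y)+\frac12|x-y|$, we see from \eqref{eq:moments} that
$\av{\max(x,y)}=\gamma+\kappa^*$. Hence, as before,
\[
L^2M=L-\kappa^*+O\big(e^{-\frac c2\sqrt T}\big),
\]
which is part (i).

\subsection{The value of the constant}

Recall the classical formula $|u|=\frac1\pi\int_\R(1-\cos tu)\,t^{-2}\dd t$. Its
integrand is non-negative and $|A(x,y)|\,|x-y|$ is integrable, so Fubini's theorem
applies. With \eqref{eq:moments} it gives
\[
\kappa^*=\frac1{2\pi}\int_{-\infty}^\infty\frac{\av1-\av{\cos t(x-y)}}{t^2}\dd t
=\frac1{2\pi}\int_{-\infty}^\infty\Big(1-\frac{H(t)}{t^2|\zeta(1+it)|^2}\Big)\frac{\mathrm{d}t}{t^2}
=\kappa,
\]
the integral being absolutely convergent. This completes the proof of
Theorem~\ref{thm:second}.\qed

\section{Concluding remarks}

\subsection{Why the constant doubles}

We have $\av{\max(x,y)}=\gamma+\kappa$ and $\av{\min(x,y)}=\gamma-\kappa$. Thus each
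moving endpoint of the segment \eqref{eq:segment} costs $\kappa$ on average. For
$D_1=1$ the lower endpoint is pinned at $n=1$, and the cost is paid only once.

\subsection{Sharper error terms}

The size of $m$ enters only through the decay of $A$. If $|m(x)|\le\varepsilon(x)$ for
$x\ge0$, with $\varepsilon$ non-increasing, then the proof of Lemma~\ref{lem:kernel}
gives
\[
A(x,y)\ll_\varepsilon\varepsilon\big((x+y)/3\big)+e^{-(x+y)/15}.
\]
Improvements of \eqref{eq:pnt} therefore pass directly to Theorem~\ref{thm:second}.
For example, under the Riemann hypothesis $m(x)\ll e^{-x/3}$, and each
$e^{-C\sqrt{\log D}}$ may be replaced by $D^{-\delta}$ for some absolute $\delta>0$.

\subsection{A preliminary sieve}

It is suggested in \cite[\S5.2]{CCHM} that the analysis be extended to sums restricted
by $(d_1d_2,v)=1$; for $D_1=1$ such sums are treated in \cite{ZA}. In our argument the
restriction only replaces $G$ by the product $G_v$ whose factor at each $p\mid v$ is
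\[
\frac{1-p^{-1-s-w}}{(1-p^{-1-s})(1-p^{-1-w})}.
\]
The bound \eqref{eq:g} still holds, and $G_v(s,0)=G_v(0,w)=v/\varphi(v)$. Hence both
theorems hold for the restricted sums, with implied constants depending on $v$, once
the leading terms are multiplied by $v/\varphi(v)$ and $\kappa$ is replaced by
\[
\kappa_v=\frac1{2\pi}\int_{-\infty}^\infty
\Big(\frac{v}{\varphi(v)}\,t^2-\frac{G_v(it,-it)}{|\zeta(1+it)|^2}\Big)\frac{\mathrm{d}t}{t^4}.
\]

\end{document}
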